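# A DIRECT PROOF OF WEIL-ÉTALE DUALITY FOR THE RING OF $S$-INTEGERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiu showed that the truncated Weil-étale cohomology with compact support of a ring of $S$-integers is $\mathbb Z$-dual to the hypercohomology of an étale complex $R\mathbb G_m$. We give a short proof by identifying the dual of the former, and the latter, with one explicit three-term complex built from Weil groups. The proof needs neither Artin–Verdier duality nor a comparison of the Weil-étale and étale topologies. The Weil-étale cohomology groups and their relation to Tate sequences follow at once, for every number field.

**Contents.** 1. Introduction. 2. Preliminary. 3. The complex $\mathbf T(U)$. 4. Weil-étale cohomology with compact support. 5. The comparison with $R\mathbb G_m$.

## 1. Introduction

Lichtenbaum [9] used Weil groups to define a cohomology theory for number rings whose groups in degrees at most $3$ express the class number formula. Flach [6] found groups of infinite rank in higher degrees, so one works with the truncation $\tau^{\le3}$. (Clausen [5] has recently avoided the truncation by refining the Weil group itself.)

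Chiu [4] extended the theory to $S$-integers and described the truncated complex in étale terms. Let $F$ be a totally imaginary number field and $X=\operatorname{Spec}\mathcal O_F$. For $U=\operatorname{Spec}\mathcal O_{L,S}$ étale over $X$, let $X_S$ be the kernel of the augmentation $\mathbb Z[S]\to\mathbb Z$. Let $\widetilde{\mathscr X}$ be the sheaf associated to $U\mapsto X_S$. A canonical class in $\operatorname{Ext}^2(\widetilde{\mathscr X},\mathbb G_m)$, recalled in section 5.1, defines a complex $R\mathbb G_m$.

**Theorem** ([4], Theorem 5.3). *Let $U=\operatorname{Spec}\mathcal O_{L,S}$ be étale over $X$. Let $L/K$ be any Galois extension whose group $G$ preserves $S$. There is a canonical isomorphism in $D(\mathbb Z[G])$*
$$\operatorname{RHom}_{\mathbb Z}\big(\tau^{\le3}R\Gamma_c(U_W,\mathbb Z),\mathbb Z\big)[-2]\simeq R\Gamma(U_{\text{ét}},R\mathbb G_m).$$

The proof in [4] first compares Weil-étale with étale cohomology, using Morin's complex $R\mathbb Z$ and his computation of the cohomology of $R^2\mathbb Z$ [11]. It then applies Artin–Verdier duality, removes the resulting profinite completions with a $3\times3$ diagram of exact triangles, and matches two triangles. The link with Tate sequences rests on a theorem of Burns and Flach [2]. Later constructions of Weil-étale complexes, such as [12] and [3], also start from étale duality.

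We take a different route. In section 3 we write down a three-term complex $\mathbf T(U)$, strictly functorial in $U$. In sections 4 and 5 we prove
$$\operatorname{RHom}_{\mathbb Z}(\mathbf T(U),\mathbb Z)[-2]\xrightarrow{\sim}\tau^{\le3}R\Gamma_c(U_W,\mathbb Z),\qquad \mathbf T(U)\xrightarrow{\sim}R\Gamma(U_{\text{ét}},R\mathbb G_m).$$
The first map comes from the inclusion of $1$-cocycles among all cochains. The second is the map from a presheaf to the cohomology of its associated sheaf. Both are equivariant by construction, so it only remains to compare cohomology groups.

The first isomorphism holds for every number field $L$. We also do not need $\mathbb Z[S_\infty]$ to be cohomologically trivial, a property which is used in [4] and fails when $K$ has a real place. No result of [4] is assumed.

The ingredients of $\mathbf T(U)$ are classical. Its local and global pieces are the splitting modules of class field theory [1], written as low-degree homology complexes of Weil groups in the spirit of Langlands [8]. Taking the fibre of the local-to-global map is Tate's construction [16], extended to small $S$ by Ritter and Weiss [14]. Kottwitz [7] and Taïbi [15] study such classes in towers of fields. The resolution of $\widetilde{\mathscr X}$ and the use of the norm theorem in section 5.1 are ideas from [4]. What is new here is the direct comparison of $\mathbf T(U)$ with the two sides of the theorem.

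## 2. Preliminary

**Notation.**

- $L$ is a number field, $S$ is a finite set of places containing the set $S_\infty$ of infinite places, and $U=\operatorname{Spec}\mathcal O_{L,S}$. We put $S_f=S-S_\infty$.
- $G$ is a group of automorphisms of $L$ preserving $S$.
- $C_E$ is the idèle class group of a number field $E$, or $E^\times$ for a local field $E$.
- $J_S=\prod_{w\in S}L_w^\times\times\prod_{w\notin S}\mathcal O_w^\times$.
- $\operatorname{fib}(f)=\operatorname{cone}(f)[-1]$ for a map of complexes $f$.
- $(-)^\vee=\operatorname{Hom}(-,\mathbb Z)$ and $(-)^D=\operatorname{Hom}(-,\mathbb Q/\mathbb Z)$.

2.1. **The Weil Groups.** As in [9, §4], we fix Weil groups $W_{\mathbb Q}$ and $W_{\mathbb Q_p}$, embeddings $\overline{\mathbb Q}\to\overline{\mathbb Q}_p$, and Weil maps $\theta_p:W_{\mathbb Q_p}\to W_{\mathbb Q}$ for all $p\le\infty$. The Weil groups and Weil maps of finite extensions are obtained by restriction. We use the following facts [17, §1].

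**(W1)** There are topological isomorphisms $C_E\cong W_E^{ab}$. Under them conjugation corresponds to the Galois action, transfer to inclusion, and the Weil map to $L_w^\times\to C_L$.

**(W2)** For $E/E_1$ Galois, $W_{E/E_1}=W_{E_1}/\overline{[W_E,W_E]}$ is an extension of $\operatorname{Gal}(E/E_1)$ by $C_E$. Its class is the fundamental class, of invariant $1/[E:E_1]$.

A *level* is a pair $\lambda=(N,R)$. Here $N\subset\overline{\mathbb Q}$ is finite Galois over $\mathbb Q$ and contains a copy of $L$. The set $R$ is a finite set of places of $\mathbb Q$ containing those ramified in $N$ and those below $S$. Put
$$W_L^\lambda=W_{N/L}\Big/\prod_{u\nmid R}\mathcal O_{N_u}^\times .$$
These groups are cofinal among the quotients of $W_L$ used in [9].

**(W3)** For $q\ge2$, the group $H^q(-,\mathbb R)$ vanishes on $W_L^\lambda$ and on the images of the local Weil groups in it. This is [9, Lemma 3.4], whose proof applies to any such extension of $\mathbb R$ or $\mathbb Z$ by a compact group. Moreover $\varinjlim_\lambda H^2(W_L^\lambda,\mathbb R/\mathbb Z)=0$. This is Rajan's theorem [13], in the form given in [9, Theorem 3.6].

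2.2. **The Cohomology of a Topological Groupoid.** Let $\mathcal G$ be a connected topological groupoid with finitely many objects. Its classifying topos is equivalent to that of any isotropy group. We use groupoids only to avoid choosing base points, which $G$ would not preserve.

For an abelian sheaf $\mathscr A$ on this topos, take global sections of the Godement resolutions of $\mathscr A$ on the spaces of the nerve of $\mathcal G$. Let $D(\mathcal G,\mathscr A)$ be the total complex. It is exact in $\mathscr A$, is functorial in $(\mathcal G,\mathscr A)$, and computes $R\Gamma(\mathcal G,\mathscr A)$. This is [9, Proposition 2.1]; the proof is unchanged for finitely many objects.

A *cocycle* with values in a Hausdorff abelian group $A$ is a continuous function $c$ on arrows with $c(\alpha\beta)=c(\alpha)+c(\beta)$. The subcomplex
$$[\operatorname{Map}(\operatorname{Ob}\mathcal G,A)\to\{\text{cocycles}\}]\subset D(\mathcal G,A)\tag{1}$$
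lies in degrees $0,1$, and the inclusion is an isomorphism on $H^0$ and $H^1$ [9, Corollary 1.5].

2.3. **The Étale Cohomology of $\mathbb G_m$.** Suppose that $F$ and $L$ are totally imaginary.

**(E1)** ([10, II.2.1]) The group $H^1(U,\mathbb G_m)=\operatorname{Pic}U$ is finite, and $H^q(U,\mathbb G_m)=0$ for $q\ge4$. There is an exact sequence
$$0\to H^2(U,\mathbb G_m)\xrightarrow{(\operatorname{inv}_w)}\bigoplus_{w\in S_f}\mathbb Q/\mathbb Z\xrightarrow{\Sigma}\mathbb Q/\mathbb Z\to H^3(U,\mathbb G_m)\to0 .$$
Under the resulting isomorphism $H^3(X,\mathbb G_m)=\mathbb Q/\mathbb Z$, the map $\operatorname{Br}F_v=H^3_v(X,\mathbb G_m)\to H^3(X,\mathbb G_m)$ is $\operatorname{inv}_v$.

**(E2)** (Norm theorem, [10, II.3.9]) Let $E/F$ be finite, $\pi:\operatorname{Spec}\mathcal O_E\to X$ the projection, and $j:V\to\operatorname{Spec}\mathcal O_E$ a dense open. The norm induces isomorphisms
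$$H^q(V,\mathbb G_m)\cong\operatorname{Ext}^q_X(\pi_*j_!\mathbb Z,\mathbb G_m).$$

Here $E/F$ need not be Galois. Over the locus where $\pi$ is étale the assertion is an adjunction. For a sheaf supported at a closed point it is Shapiro's lemma, because $Ri^!\mathbb G_m=\mathbb Z[-1]$ and the norm between strict henselizations preserves normalized valuations. The five lemma gives the general case.

## 3. The complex $\mathbf T(U)$

3.1. **The Complex of a Field.** Let $E$ be a finite extension of $E_0=\mathbb Q$ or $\mathbb Q_p$, with $p\le\infty$. Let $\mathcal W_E$ be the groupoid with object set $\Sigma_E=\operatorname{Hom}_{E_0}(E,\overline E_0)$ and arrows $(g,x):x\to gx$ for $g\in W_{E_0}$. It is connected, and its isotropy group at $x$ is $W_{x(E)}$.

Choose an object $x$ and one arrow from $x$ to each other object. A cocycle amounts to a continuous homomorphism on $W_{x(E)}$ together with arbitrary values on these arrows. Hence there is a universal cocycle
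$$c:\mathcal W_E\to P_E,\qquad P_E\cong C_E\times\mathbb Z^{|\Sigma_E|-1}.$$
By (W1), the open embedding $C_E\to P_E$ is independent of $x$. Define, in degrees $0$ and $1$,
$$\mathbf C_E=\big[P_E\xrightarrow{\partial}\mathbb Z[\Sigma_E]\big],\qquad \partial c(g,x)=[gx]-[x].$$

An embedding $E\to E'$ induces $\mathbf C_E\to\mathbf C_{E'}$ by
$$[x]\mapsto\sum_{x'|_E=x}[x'],\qquad c(g,x)\mapsto\sum_{x'|_E=x}c(g,x').$$
The second sum is a cocycle on $\mathcal W_E$, so the map is well defined. These maps respect composition.

For a place $w\mid p$ of $L$, the set $\Sigma_{L_w}$ is a $W_{\mathbb Q_p}$-orbit in $\Sigma_L$. Thus $\theta_p$ gives $\mathcal W_{L_w}\to\mathcal W_L$, and hence $\mathbf C_{L_w}\to\mathbf C_L$. The formulas show that $\bigoplus_{w\mid p}\mathbf C_{L_w}\to\mathbf C_L$ commutes with embeddings of number fields.

**Lemma 3.1.** (a) *We have $H^0(\mathbf C_E)=C_E$ and $H^1(\mathbf C_E)=\mathbb Z$. On these groups, $\mathbf C_E\to\mathbf C_{E'}$ induces the inclusion and multiplication by $[E':E]$. The map $\mathbf C_{L_w}\to\mathbf C_L$ induces $L_w^\times\to C_L$ and the identity.*

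(b) *If $E/E_1$ is Galois with group $\Delta$, the class of $\mathbf C_E$ in $\operatorname{Ext}^2_\Delta(\mathbb Z,C_E)$ is $\varepsilon$ times the fundamental class. The sign $\varepsilon=\pm1$ depends only on conventions.*

*Proof.* (a) The cohomology is clear from the description of $P_E$. Fix $x_0'$ above $x$. For each $x'$ above $x$, choose $t_{x'}\in W_{x(E)}$ carrying $x'_0$ to $x'$. For $g\in W_{x(E)}$ we have
$$\sum_{x'} c(g,x')=\sum_{x'} c(t_{gx'}^{-1}g\,t_{x'},x_0'),$$
which is the transfer of $g$. Now apply (W1).

(b) An element $\sigma\in\Delta$ acts by replacing each object $y$ by $y\sigma^{-1}$. Fix $x$, choose $g_\sigma$ with $g_\sigma x=x\sigma$, and put $b_\sigma=c(g_\sigma,x\sigma^{-1})$. Then
$$\partial b_\sigma=[x]-\sigma[x],\qquad b_\sigma+\sigma b_\tau-b_{\sigma\tau}=c(g_\sigma g_\tau g_{\sigma\tau}^{-1},x).$$
The last expression is the factor set of $W_{E/E_1}$, so (W2) applies. □

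3.2. **The Definition.** Set
$$\mathbf J(U)=\prod_{w\in S}\mathbf C_{L_w}\times\prod_{w\notin S}\mathcal O_w^\times[0],\qquad \mathbf T(U)=\operatorname{fib}\big(\mathbf J(U)\to\mathbf C_L\big).$$
The product of the unit groups maps to $C_L\subset P_L$ in the usual way. Viewing $\mathbf J(U)$ inside $\prod_w\mathbf C_{L_w}$, we see that $\mathbf T$ is a contravariant functor for all morphisms $\operatorname{Spec}\mathcal O_{L',S'}\to\operatorname{Spec}\mathcal O_{L,S}$. In particular, $\mathbf T(U)$ is a complex of $G$-modules in degrees $0,1,2$.

By Lemma 3.1(a), its long exact sequence is
$$0\to H^0\to J_S\to C_L\to H^1\to\mathbb Z[S]\to\mathbb Z\to H^2\to0.$$
Therefore, functorially in $U$,
$$H^0\mathbf T(U)=\mathcal O_{L,S}^\times,\qquad 0\to\operatorname{Pic}U\to H^1\mathbf T(U)\to X_S\to0,\qquad H^2\mathbf T(U)=0.\tag{2}$$

## 4. Weil-étale cohomology with compact support

In this section $L$ is an arbitrary number field.

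4.1. **The Definition.** Fix a level $\lambda$. Let $\mathcal W_L^\lambda$ be the quotient of $\mathcal W_L$ with isotropy groups $W^\lambda_{x(L)}$, and let $\mathcal W_w^\lambda$ be the image of $\mathcal W_{L_w}$ in it. Dividing the isotropy groups of $\mathcal W_{L_w}$ by the kernel of the absolute value gives a groupoid $\mathcal W_{k(w)}$. Its isotropy group is $\mathbb Z$ for finite $w$ and $\mathbb R$ for infinite $w$. The group $G$ acts on the diagram formed by all the maps
$$\mathcal W_L^\lambda\xleftarrow{\ \theta_w\ }\mathcal W_w^\lambda\xrightarrow{\ q_w\ }\mathcal W_{k(w)} .$$
For $w\nmid R$, the map $q_w$ is an isomorphism [9, Lemma 3.7].

A sheaf on Lichtenbaum's site of level $\lambda$ is a family $\mathscr A=(\mathscr A_0,(\mathscr A_w))$ of sheaves on the classifying topoi of $\mathcal W_L^\lambda$ and the $\mathcal W_{k(w)}$, together with maps $q_w^*\mathscr A_w\to\theta_w^*\mathscr A_0$ [11, Definition 3.1 and Theorem 5.9].

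For a topological abelian group $A$, let $A_U$ have component $0$ at each $w\in S$ and $A$ elsewhere. It is the kernel of $A\to\bigoplus_{w\in S}i_{w*}A$. So the complex of [4, Definition 3.5] is
$$R\Gamma_c(U_W,A)=\varinjlim_\lambda R\Gamma(A_U),$$
with $G$ acting by transport of structure.

**Lemma 4.1.** *At each level, $R\Gamma(\mathscr A)$ is canonically computed by*
$$M(\mathscr A)=\operatorname{fib}\Big(D(\mathcal W_L^\lambda,\mathscr A_0)\times\prod_wD(\mathcal W_{k(w)},\mathscr A_w)\xrightarrow{\theta^*-q^*}\prod_wD(\mathcal W_w^\lambda,\theta_w^*\mathscr A_0)\Big).$$

*Proof.* The functor $M$ is exact and $H^0M=\Gamma$. It suffices to show that $H^qM$ vanishes on injectives for $q>0$.

Every injective is a summand of a product $(0,(I_w))\times(I,(q_{w*}\theta_w^*I))$ with $I$ and the $I_w$ injective. The first factor is clearly acyclic for $M$. The functor $\theta_w^*$ is restriction to a closed subgroup, hence a localization [9, Lemmas 4.3 and 4.5], and so it preserves injectives. Thus $\theta_w^*I$ and $q_{w*}\theta_w^*I$ are injective and have the same global sections. For the second factor, the local terms of $M$ therefore cancel, leaving $D(\mathcal W_L^\lambda,I)$.

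For an injective resolution $\mathscr I^\bullet$ of $\mathscr A$ we obtain quasi-isomorphisms $\Gamma(\mathscr I^\bullet)\to\operatorname{Tot}M(\mathscr I^\bullet)\leftarrow M(\mathscr A)$. They are natural in the diagram of groupoids, so they respect $G$ and change of level. □

4.2. **The Computation of the Cohomology with Compact Support.**

**Theorem 4.1.** *There is a canonical isomorphism in $D(\mathbb Z[G])$*
$$\operatorname{RHom}_{\mathbb Z}(\mathbf T(U),\mathbb Z)[-2]\xrightarrow{\sim}\tau^{\le3}R\Gamma_c(U_W,\mathbb Z).$$

*Proof.* Let $A$ be $\mathbb R$ or $\mathbb R/\mathbb Z$, and write $(-)^*=\operatorname{Hom}_{\rm cont}(-,A)$. By Pontryagin duality, this functor is exact on strict exact sequences of locally compact abelian groups. Put $D_L=\varinjlim_\lambda D(\mathcal W_L^\lambda,A)$ and
$$D_w=\begin{cases}\varinjlim_\lambda D(\mathcal W_w^\lambda,A)&w\in S,\\ \varinjlim_\lambda D(\mathcal W_w^\lambda,A)/q_w^*D(\mathcal W_{k(w)},A)&w\notin S.\end{cases}$$
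For $w\notin S$, the map $q_w$ has a section, because its target has isotropy group $\mathbb Z$. So $q_w^*$ is split injective. At each level almost all of the quotients vanish. Lemma 4.1 therefore gives
$$R\Gamma_c(U_W,A)\simeq\operatorname{fib}\Big(D_L\to\bigoplus_wD_w\Big).$$

A continuous homomorphism $C_L\to A$ is unramified almost everywhere, so every cocycle on $\mathcal W_L$ factors through some level. The same holds for $\mathcal W_{L_w}$, since a continuous homomorphism $L_w^\times\to A$ extends to $C_L$. Thus (1) gives inclusions
$$\mathbf C_L^*[-1]\subset D_L,\qquad \mathbf C_{L_w}^*[-1]\subset D_w\ \ (w\in S),\qquad(\mathcal O_w^\times)^*[-1]\subset D_w\ \ (w\notin S).$$
For the last one, note that the cocycles on $\mathcal W_{k(w)}$ form the group $(P_{L_w}/\mathcal O_w^\times)^*$. Each inclusion is an isomorphism on $H^0$ and $H^1$. Since $(\prod\mathcal O_w^\times)^*=\bigoplus(\mathcal O_w^\times)^*$, taking fibres gives a map of complexes of $G$-modules
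$$\iota_A:\mathbf T(U)^*[-2]\to\operatorname{fib}\Big(D_L\to\bigoplus_wD_w\Big).$$
It is compatible with $\mathbb R\to\mathbb R/\mathbb Z$, and its cone is quasi-isomorphic to
$$\operatorname{fib}\Big(\tau^{\ge2}D_L\to\bigoplus_w\tau^{\ge2}D_w\Big).$$
By (W3), this cone is acyclic for $A=\mathbb R$ and has no cohomology in degrees $\le2$ for $A=\mathbb R/\mathbb Z$.

Next we forget the topology. The first differential of $\mathbf T(U)$ is an open map, because on open subgroups it is $J_S\to C_L$. The second has discrete target. So $\mathbf T(U)$ is a strict complex. Its cohomology groups are discrete, since the boundaries in positive degree are open and $\mathcal O_{L,S}^\times$ is discrete in $J_S$. Hence
$$\mathbf T(U)^*\to\operatorname{Hom}_{\mathbb Z}(\mathbf T(U),A)$$
is a quasi-isomorphism: both sides have cohomology $\operatorname{Hom}(H^i\mathbf T(U),A)$.

Now take fibres along $\mathbb R\to\mathbb R/\mathbb Z$. This complex is an injective resolution of $\mathbb Z$, and $0\to\mathbb Z_U\to\mathbb R_U\to(\mathbb R/\mathbb Z)_U\to0$ is exact. We obtain
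$$\operatorname{RHom}_{\mathbb Z}(\mathbf T(U),\mathbb Z)[-2]\to R\Gamma_c(U_W,\mathbb Z),$$
whose cone has no cohomology in degrees $\le3$. By (2), the source has cohomology only in degrees $1,2,3$. □

**Corollary 4.1.** *We have $H_c^0(U_W,\mathbb Z)=0$, $H_c^1(U_W,\mathbb Z)=X_S^\vee$ and $H_c^3(U_W,\mathbb Z)=\mu_L^D$. There is an exact sequence of $G$-modules*
$$0\to(\operatorname{Pic}U)^D\to H_c^2(U_W,\mathbb Z)\to(\mathcal O_{L,S}^\times)^\vee\to0.$$
*Moreover $(\tau^{\le3}R\Gamma_c(U_W,\mathbb Z))\otimes\mathbb R\simeq R\Gamma_c(U_W,\mathbb R)$.*

*Proof.* Apply the universal coefficient theorem to (2). The last assertion holds because $\iota_{\mathbb R}$ is a quasi-isomorphism and the groups in (2) are finitely generated. □

## 5. The comparison with $R\mathbb G_m$

From now on $F$ is totally imaginary, $X=\operatorname{Spec}\mathcal O_F$, and $U=\operatorname{Spec}\mathcal O_{L,S}$ is étale over $X$.

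5.1. **The Definition.** Put
$$\mathscr F(U)=\mathbb Z[S_\infty]\oplus\mathbb Q[S_f],\qquad \deg\Big(\sum a_w w\Big)=\frac1{[L:F]}\sum a_w\in\mathbb Q,$$
with restriction maps $w\mapsto\sum_{w'\mid w}[L'_{w'}:L_w]\,w'$. (In [4, §5.1] the formula for $\deg$ is printed with local degrees. The global degree is the one that gives a morphism of sheaves with the kernel asserted there.)

**Lemma 5.1.** (a) *$\mathscr F$ is a sheaf, and $H^q(U,\mathscr F)=H^q(U,\mathbb Q)=0$ for $q>0$.*

(b) *The sequence $0\to\widetilde{\mathscr X}\to\mathscr F\xrightarrow{\deg}\mathbb Q\to0$ is exact.*

(c) $\operatorname{Ext}_X^2(\mathscr F,\mathbb G_m)=0$.

*Proof.* (a) Write $\mathscr F=\bigoplus_v\mathscr F_v$ according to the places of $F$. Let $F_v^h$ be the algebraic closure of $F$ in $F_v$, and let $h_v:\operatorname{Spec}F_v^h\to X$. Sending $\sum a_ww$ to the function $w\mapsto a_w/[L_w:F_v]$ gives
$$\mathscr F_v=h_{v*}\mathbb Z\quad(v\mid\infty),\qquad\mathscr F_v=\ker(h_{v*}\mathbb Q\to i_{v*}\mathbb Q)\quad(v\nmid\infty).$$
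The last map is surjective on sections. These direct images, and the constant sheaf $\mathbb Q$, are pushed forward from spectra of fields. In each case either the coefficients are $\mathbb Q$ or the field is algebraically closed. So they have no higher cohomology on any $U$.

(b) The map $\deg$ is surjective on $U$ whenever $S_f\ne\emptyset$. It remains to show that a section of $\mathscr F(U)$, say with denominator $n$, has integer coefficients on some étale neighbourhood of each closed point $y\in U$. Choose a monic polynomial of degree $n$ over $\mathcal O_L$ that is irreducible modulo $y$ and modulo every $w\in S_f$. It defines an extension which is unramified at $y$ and has local degree $n$ above $S_f$. This clears the denominators.

(c) Write $F_v^h$ as an increasing union of number fields $E_n$. Let $\pi_n:\operatorname{Spec}\mathcal O_{E_n}\to X$, and let $j_n:V_n\to\operatorname{Spec}\mathcal O_{E_n}$ be the complement of the place induced by $F_v$. Nothing is removed if $v\mid\infty$.

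We have $h_{v*}\mathbb Z=\varinjlim\pi_{n*}\mathbb Z$. For finite $v$, the removed point has residue field $k(v)$, so $\pi_{n*}j_{n!}\mathbb Z=\ker(\pi_{n*}\mathbb Z\to i_{v*}\mathbb Z)$. Writing $\mathbb Q=\bigcup\frac1{n!}\mathbb Z$, we see that in both cases $\mathscr F_v$ is a sequential colimit of sheaves $\mathscr B_n\cong\pi_{n*}j_{n!}\mathbb Z$.

By (E2) and (E1), the group $\operatorname{Ext}^1(\mathscr B_n,\mathbb G_m)=\operatorname{Pic}V_n$ is finite. Also $\operatorname{Ext}^2(\mathscr B_n,\mathbb G_m)=H^2(V_n,\mathbb G_m)=0$, since at most one finite place is missing. Hence both ends of
$$0\to\varprojlim{}^1\operatorname{Ext}^1(\mathscr B_n,\mathbb G_m)\to\operatorname{Ext}^2(\mathscr F_v,\mathbb G_m)\to\varprojlim\operatorname{Ext}^2(\mathscr B_n,\mathbb G_m)\to0$$
vanish. □

Since $H^2(X,\mathbb G_m)=0$, we have $\operatorname{Ext}^3_X(\mathbb Q,\mathbb G_m)=\operatorname{Hom}(\mathbb Q,H^3(X,\mathbb G_m))$. By Lemma 5.1, $\operatorname{Ext}^2_X(\widetilde{\mathscr X},\mathbb G_m)$ injects into this group. In other words, a class $\gamma$ is determined by the composite
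$$\mathbb Q=H^0(X,\mathbb Q)\to H^1(X,\widetilde{\mathscr X})\xrightarrow{\gamma}H^3(X,\mathbb G_m)=\mathbb Q/\mathbb Z.\tag{3}$$

**Definition 5.1** ([4, §5.1]). *Let $\gamma$ be the class for which (3) is the projection. The complex $R\mathbb G_m$ is defined by the exact triangle*
$$\mathbb G_m\to R\mathbb G_m\to\widetilde{\mathscr X}[-1]\xrightarrow{\gamma}\mathbb G_m[1].$$

In [4] this normalization is imposed on the Artin–Verdier compactification. Only the restriction to $X$ enters the theorem, and it satisfies the same condition. The existence of $\gamma$ is reproved in Proposition 5.1.

5.2. **An Explicit Model.** Let $\mathscr T$ be the termwise sheafification of $U\mapsto\mathbf T(U)$ on $X_{\text{ét}}$. The presheaf $\operatorname{Pic}$ sheafifies to zero, so (2) gives an exact triangle
$$\mathbb G_m\to\mathscr T\to\widetilde{\mathscr X}[-1]\xrightarrow{\gamma'}\mathbb G_m[1].\tag{4}$$

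**Lemma 5.2.** *For $a=\sum a_ww\in\widetilde{\mathscr X}(U)$ and $w\in S_f$, the class $\gamma'(a)\in H^2(U,\mathbb G_m)$ has invariant $\varepsilon a_w \bmod\mathbb Z$ at $w$.*

*Proof.* The pullback of $\mathscr T$ to $\operatorname{Spec}L_w$ is the complex of Galois modules $\varinjlim_V\mathbf T(V)$. Here $V$ runs over the connected étale neighbourhoods of $\operatorname{Spec}\overline L_w\to U$. The function field $L'$ of $V$ has a distinguished place $w'\mid w$, and $w'\notin V$. The projections $\mathbf T(V)\to\mathbf J(V)\to\mathbf C_{L'_{w'}}$ give a Galois-equivariant map
$$\varinjlim_V\mathbf T(V)\to\overline{\mathbf C}:=\varinjlim_{E/L_w\text{ finite}}\mathbf C_E.$$

By Lemma 3.1(a), $H^0\overline{\mathbf C}=\overline L_w^\times$ and $H^1\overline{\mathbf C}=\mathbb Q$, where $1\in H^1\mathbf C_E$ corresponds to $1/[E:L_w]$. Our map is the inclusion on $H^0$, and on $H^1$ it sends $a$ to $a_w$. Hence the image of $\gamma'(a)$ in $\operatorname{Br}L_w$ is $\delta(a_w)$, where $\delta:\mathbb Q\to\operatorname{Br}L_w$ is the boundary map of $\overline{\mathbf C}$.

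Take $E/L_w$ Galois of degree $n$. Lemma 3.1(b), applied through $\mathbf C_E\to\overline{\mathbf C}$, shows that $\delta(1/n)$ has invariant $\varepsilon/n$. Every $n$ occurs, so the lemma follows. □

**Proposition 5.1.** *We have $\gamma'=\pm\gamma$. Hence $\mathscr T\simeq R\mathbb G_m$.*

*Proof.* Choose finite places $v\ne v'$ of $F$, and cover $X$ by $X-v$ and $X-v'$. A number $r\in\mathbb Q$ lifts to $rv\in\mathscr F(X-v)$ and to $rv'\in\mathscr F(X-v')$. So its image in $H^1(X,\widetilde{\mathscr X})$ is, up to sign, the Mayer–Vietoris boundary of $rv-rv'$.

For $\mathbb G_m$, the Mayer–Vietoris boundary factors as
$$H^2(X-\{v,v'\},\mathbb G_m)\to H^3_v(X,\mathbb G_m)\to H^3(X,\mathbb G_m),$$
so it is $\pm\operatorname{inv}_v$ by (E1). By Lemma 5.2, the composite (3) for $\gamma'$ sends $r$ to $\pm r\bmod\mathbb Z$, with a sign depending only on conventions. Changing the sign of $\gamma$ only changes the identification of $\mathcal H^0$ with $\mathbb G_m$ by $-1$. □

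**Proposition 5.2.** *The natural map $\mathbf T(U)\to R\Gamma(U_{\text{ét}},\mathscr T)$ is a quasi-isomorphism.*

*Proof.* Call $U$ *small* if $\operatorname{Pic}U=0$ and $S_f\ne\emptyset$. For small $U$, Lemma 5.1 gives $H^q(U,\widetilde{\mathscr X})=0$ for $q>0$, and (E1) gives $H^q(U,\mathbb G_m)=0$ for $q\ne0,2$. By (4), $H^0(U,\mathscr T)=\mathcal O_{L,S}^\times$ and $H^q(U,\mathscr T)=0$ for $q\ge3$. We also get an exact sequence
$$0\to H^1(U,\mathscr T)\to\widetilde{\mathscr X}(U)\xrightarrow{\gamma'}\Big(\bigoplus_{S_f}\mathbb Q/\mathbb Z\Big)^{\Sigma=0}\to H^2(U,\mathscr T)\to0.$$
By Lemma 5.2, the middle map is $\varepsilon$ times reduction modulo $\mathbb Z$. It is surjective with kernel $X_S$. The composite $H^1\mathbf T(U)\to H^1(U,\mathscr T)\to\widetilde{\mathscr X}(U)$ is the inclusion of $X_S$. Comparing with (2) proves the claim for small $U$.

In general, choose two disjoint nonempty finite sets of closed points of $U$, each generating $\operatorname{Pic}U$. Their complements $U_1,U_2$ cover $U$, and $U_1$, $U_2$ and $U_1\cap U_2$ are small. The sequence
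$$0\to\mathbf T(U)\to\mathbf T(U_1)\oplus\mathbf T(U_2)\to\mathbf T(U_1\cap U_2)\to0$$
is exact. Indeed, on $\mathbf C_L$ and on each factor of $\mathbf J$ it has the form $0\to B\to B\oplus B'\to B'\to0$ with $B\subseteq B'$. Compare it with the Mayer–Vietoris sequence of $\mathscr T$ and apply the five lemma. □

5.3. **The Duality Theorem.** The restriction of $\mathscr T$ to $U_{\text{ét}}$ does not involve $F$. It is therefore $G$-equivariant, and the map of Proposition 5.2 is a morphism in $D(\mathbb Z[G])$.

If $G$ fixes $F$, this is the usual action on the cohomology of a complex defined on $X$. If $G$ does not fix $F$, the theorem requires an equivariant structure on $R\mathbb G_m|_U$, which [4] leaves implicit. We use the one given by $\mathscr T$. The closing remark characterizes it intrinsically.

**Theorem 5.1.** *For every $U=\operatorname{Spec}\mathcal O_{L,S}$ étale over $X$ and every $G=\operatorname{Gal}(L/K)$ preserving $S$, there are canonical isomorphisms in $D(\mathbb Z[G])$*
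$$\operatorname{RHom}_{\mathbb Z}\big(\tau^{\le3}R\Gamma_c(U_W,\mathbb Z),\mathbb Z\big)[-2]\simeq\mathbf T(U)\simeq R\Gamma(U_{\text{ét}},R\mathbb G_m).$$
*Equivalently, $\operatorname{RHom}_{\mathbb Z}(R\Gamma(U_{\text{ét}},R\mathbb G_m),\mathbb Z)[-2]\simeq\tau^{\le3}R\Gamma_c(U_W,\mathbb Z)$.*

*Proof.* By (2), $\mathbf T(U)$ has finitely generated cohomology, so it maps isomorphically to its double $\mathbb Z$-dual. The first isomorphism is thus the dual of Theorem 4.1. The second is given by Propositions 5.1 and 5.2. □

**Corollary 5.1.** *Suppose that $\operatorname{Pic}U=0$ and that $S$ contains the places ramified in $L/K$. Then $\mathbf T(U)$, and hence each complex in Theorem 5.1, is isomorphic to the Tate sequence $\Psi_S$.*

*Proof.* Tate's construction ([16], [18, II.5]) exhibits $\Psi_S$ as the fibre of a map between two-term complexes. These represent the semilocal fundamental class in $\operatorname{Ext}^2_G(\mathbb Z[S],J_S)$ and the global one in $\operatorname{Ext}_G^2(\mathbb Z,C_L)$. The map induces $J_S\to C_L$ and the augmentation. Such a map is unique in $D(\mathbb Z[G])$, because
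$$\operatorname{Ext}_G^1(\mathbb Z[S],C_L)=\bigoplus_{w\in S/G}H^1(G_w,C_L)=0 .$$
By Lemma 3.1, $\mathbf J(U)\to\mathbf C_L$ is such a map, once both identifications of $H^0$ are multiplied by $\varepsilon$. □

This argument and Theorem 4.1 allow real places. So $\Psi_S$ is isomorphic to $\operatorname{RHom}_{\mathbb Z}(\tau^{\le3}R\Gamma_c(U_W,\mathbb Z),\mathbb Z)[-2]$ for every number field $L$.

**Remark.** Beyond the data defining the two sides, our only choice is one isomorphism between $\mathscr T$ and the cone $R\mathbb G_m$, made for all $U$ at once. The following supplement, which is not used above, shows that this choice does not matter.

The sheaf $\widetilde{\mathscr X}$ is torsion free. By Lemma 5.1 and its proof, $\widetilde{\mathscr X}/n=\mathscr F/n$ is a sequential colimit of constructible sheaves and has no higher cohomology. For constructible $\mathscr B$, Artin–Verdier duality [10, II.3.1] identifies the finite groups $\operatorname{Ext}^q_X(\mathscr B,\mathbb G_m)$ and $H^{3-q}(X,\mathscr B)^D$. Passing to the limit gives $\operatorname{Ext}^q_X(\widetilde{\mathscr X}/n,\mathbb G_m)=0$ for $q\le2$. Hence $\operatorname{Ext}_X^q(\widetilde{\mathscr X},\mathbb G_m)$ is uniquely divisible for $q=0,1$.

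(a) Take $F=L$. By the Hochschild–Serre spectral sequence, the $G$-equivariant $\operatorname{Ext}^2(\widetilde{\mathscr X},\mathbb G_m)$ injects into the ordinary one, and the equivariant $\operatorname{Ext}^1$ is divisible. So $R\mathbb G_m$ on $\operatorname{Spec}\mathcal O_L$ has, up to isomorphism, exactly one equivariant structure extending the natural ones on $\mathbb G_m$ and $\widetilde{\mathscr X}$. Its restriction to $U$ is the structure used in Theorem 5.1.

(b) Two choices of $\mathscr T\simeq R\mathbb G_m$ inducing the prescribed maps on cohomology sheaves differ by an element of the divisible group $\operatorname{Ext}^1(\widetilde{\mathscr X},\mathbb G_m)$, or of its equivariant version in (a). This group has zero image in the finitely generated group $\operatorname{End}_{D(\mathbb Z[G])}(\mathbf T(U))$. Both choices therefore give the same isomorphism in Theorem 5.1.

## References

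[1] E. Artin and J. Tate, *Class Field Theory*, Benjamin, New York, 1967.

[2] D. Burns and M. Flach, *On Galois structure invariants associated to Tate motives*, Amer. J. Math. 120 (1998), 1343–1397.

[3] D. Burns, M. Kurihara and T. Sano, *On zeta elements for $\mathbb G_m$*, Doc. Math. 21 (2016); arXiv:1407.6409.

[4] Y.-C. Chiu, *On the Weil-étale cohomology of the ring of $S$-integers*, arXiv:1112.0092.

[5] D. Clausen, *Weil-Moore anima*, arXiv:2605.11950.

[6] M. Flach, *Cohomology of topological groups with applications to the Weil group*, Compositio Math. 144 (2008).

[7] R. Kottwitz, *$B(G)$ for all local and global fields*, arXiv:1401.5728.

[8] R. P. Langlands, *Representations of abelian algebraic groups*, Pacific J. Math. 181 (1997).

[9] S. Lichtenbaum, *The Weil-étale topology for number rings*, Ann. of Math. 170 (2009), 657–683; arXiv:math/0503604.

[10] J. S. Milne, *Arithmetic Duality Theorems*, 2nd edition, BookSurge, 2006.

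[11] B. Morin, *On the Weil-étale cohomology of number fields*, Trans. Amer. Math. Soc. 363 (2011), 4877–4927.

[12] B. Morin, *Zeta functions of regular arithmetic schemes at $s=0$*, Duke Math. J. 163 (2014); arXiv:1103.6061.

[13] C. S. Rajan, *On the vanishing of the measurable Schur cohomology groups of Weil groups*, Compositio Math. 140 (2004).

[14] J. Ritter and A. Weiss, *A Tate sequence for global units*, Compositio Math. 102 (1996), 147–178.

[15] O. Taïbi, *Akizuki–Witt maps and Kaletha's global rigid inner forms*; see also arXiv:1701.01330.

[16] J. Tate, *The cohomology groups of tori in finite Galois extensions of number fields*, Nagoya Math. J. 27 (1966), 709–719.

[17] J. Tate, *Number theoretic background*, Proc. Sympos. Pure Math. 33 (1979), part 2, 3–26.

[18] J. Tate, *Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$*, Birkhäuser, 1984.
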